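\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\H}{\mathcal{H}^1}
\newcommand{\St}{{\mathcal St}}
\newcommand{\A}{\mathcal{A}}

\title{A short proof for Steiner trees with infinitely many terminals\\ on the sides of an angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Euclidean Steiner problem asks for a shortest set whose union with a given set of terminals is connected. Cherkashin, Paolini and Teplitskaya solved it for terminals placed in geometric progression on both sides of an angle. They showed that every solution is a union of full trees on five terminals, and computed its length.

We give a short proof of this theorem. An arbitrary competitor is cut along vertical lines, and the lengths of the pieces are bounded from below by the terms of a telescoping sum. The case of equality identifies all the solutions. The proof needs no existence or regularity theory for Steiner sets, and it covers a larger range of parameters.
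\end{abstract}

\section{Introduction}

Let $\A$ be a compact subset of the plane, whose points are called \emph{terminals}. A \emph{solution to the Steiner problem} for $\A$ is a set $\St$ of least one-dimensional Hausdorff measure $\H$ (length) such that $\St\cup\A$ is connected. The classical theory for finite $\A$ is presented by Gilbert and Pollak~\cite{GP}. Existence and regularity for compact $\A$ are due to Paolini and Stepanov~\cite{PS}.

Explicit solutions are rare. The finite examples nearest to our subject are the ladders of Chung and Graham~\cite{CG} (see also~\cite{BDM}) and the equidistant points on the sides of an angle of Burkard and Dud\'as~\cite{BD}. Solutions with infinitely many branching points were found in~\cite{PST,CT,CPrT}.

Cherkashin, Paolini and Teplitskaya~\cite{CPT} considered an infinite ladder whose rungs shrink geometrically towards the vertex of an angle. Their proof, the only one we know of, analyses a minimizer. They prove its local finiteness, show that it crosses certain empty wedges only once, and reduce to trees with three edge directions. These trees are compared by means of Melzak's reduction, Maxwell's formula and a uniqueness theorem. A separate case analysis deals with five terminals. We replace these steps by a lower bound valid for every connected set.

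\paragraph{The setup.}
Identify the plane with $\mathbb C$ and fix $0<\alpha<\frac\pi6$ and $0<\lambda<1$. The terminals are
\[
A_k=\lambda^{k-1}e^{i\alpha},\qquad B_k=\lambda^{k-1}e^{-i\alpha}\qquad(k\ge1),\qquad A_\infty=0 .
\]
They form the set $\A$, which is called $\A_1$ in~\cite{CPT}. A \emph{full tree} is a finite tree made of segments, whose leaves are its terminals and whose other vertices have three edges meeting at angles $2\pi/3$.

\begin{theorem}\label{th:main}
Suppose that
\begin{equation}\label{eq:hyp}
\lambda\le\frac{\cos(\frac\pi3+\alpha)}{\cos(\frac\pi3-\alpha)}.
\end{equation}
There is a full tree $F^+$ on the five terminals $A_1,B_1,A_2,B_2,A_3$ with the following property, where $F^-$ is its mirror image in the real axis. A set $\St$ is a solution to the Steiner problem for $\A$ if and only if
\begin{equation}\label{eq:chain}
\St\cup\A=\{A_\infty\}\cup\bigcup_{n\ge0}\lambda^{2n}F_n\qquad\text{for some }F_0,F_1,\ldots\in\{F^+,F^-\}.
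\end{equation}
The length of every solution is
\begin{equation}\label{eq:L}
L=\left|\cos\alpha+\sqrt3\sin\alpha+\frac{2\lambda}{1-\lambda^2}e^{\frac{\pi i}6}\sin\alpha+\frac{2\lambda^2}{1-\lambda^2}e^{-\frac{\pi i}6}\sin\alpha\right|.
\end{equation}
\end{theorem}

The main theorem of~\cite{CPT} (Theorem~1 there) assumes $\lambda\le\frac12$ and requires $\sqrt\lambda$ to be smaller than the right-hand side of~\eqref{eq:hyp}. Since $\lambda<\sqrt\lambda$, it is contained in Theorem~\ref{th:main}. We do not treat the second input of~\cite{CPT}, in which a segment is added to $\A$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=14]
\draw[gray] (0,0)--(5:1)--(-5:1)--cycle;
\draw[very thick,blue] (5:1)--(0.9460,-0.0045)--(-5:1)
 (0.9460,-0.0045)--(0.5142,-0.0142)--(-5:0.5)
 (0.5142,-0.0142)--(0.4891,0.0272)--(5:0.5)
 (0.4891,0.0272)--(5:0.25);
\begin{scope}[xscale=0.25,yscale=-0.25]
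\draw[thick,blue] (5:1)--(0.9460,-0.0045)--(-5:1)
 (0.9460,-0.0045)--(0.5142,-0.0142)--(-5:0.5)
 (0.5142,-0.0142)--(0.4891,0.0272)--(5:0.5)
 (0.4891,0.0272)--(5:0.25);
\end{scope}
\draw[blue,dotted,thick] (0,0)--(-5:0.0625);
\foreach \r/\k in {1/1,0.5/2,0.25/3}{
 \fill[red] (5:\r) circle (0.004) node[above]{$A_{\k}$};
 \fill[red] (-5:\r) circle (0.004) node[below]{$B_{\k}$};}
\fill[red] (0,0) circle (0.004) node[left]{$A_\infty$};
\node[above left] at (0.9460,-0.0045) {$S_1$};
\node[above right] at (0.5142,-0.0142) {$S_2$};
\node[below left] at (0.4891,0.0272) {$S_3$};
\end{tikzpicture}
\caption{The trees $F^+$ and $\lambda^2F^-$ for $\alpha=\frac\pi{36}$ and $\lambda=\frac12$.}
\label{fig:tree}
\end{figure}

The optimal trees, the complex expression for their length and the idea of looking for single crossings between the rungs $[A_kB_k]$ come from~\cite{CPT}. Bounding the length of a given network by testing its edges against balanced vectors of norm at most one is the easy half of the generalized Maxwell formula of Ivanov and Tuzhilin~\cite{IT}. It is also the principle behind calibrations, see~\cite{MM}.

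We add two observations. First, the lower bound can be made to depend only on the \emph{distances} of the crossing points from the bisector. With alternating signs it telescopes, whatever the shape of the competitor. Second, single crossings need not be established in advance: where one is missing, counting intersections with vertical lines gives the same bound with strict inequality.

\paragraph{Structure of the paper.}
Section~\ref{sec:basics} fixes the notation and recalls standard facts about length. In Section~\ref{sec:lemmas} we construct $F^+$ and prove the two local estimates. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:open} contains two questions.

\section{Notation and basics}\label{sec:basics}

\subsection{Notation}

We write $x(z)$ and $y(z)$ for the real and imaginary parts of $z$, and $\langle z,w\rangle=x(z\bar w)$ for the scalar product. The notation $v\uparrow w$ means that $v=tw$ for some $t\ge0$. Let $\Delta$ be the closed triangle $A_\infty A_1B_1$, and write $A_k=x_k+ih_k$. Condition~\eqref{eq:hyp} says that $(1-\lambda)\cos\alpha\ge\sqrt3(1+\lambda)\sin\alpha$, that is,
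\begin{equation}\label{eq:gap}
x_k-x_{k+1}\ge\sqrt3\,(h_k+h_{k+1})\qquad\text{for all }k\ge1 .
\end{equation}
Let $\beta$ be the argument of the complex number in~\eqref{eq:L}, and put $u=e^{i\beta}$ and $\omega=e^{\pi i/3}$. Separating real and imaginary parts gives
\begin{equation}\label{eq:beta}
Lu=\cos\alpha+\frac{\sqrt3\sin\alpha}{1-\lambda}+i\,\frac{\lambda\sin\alpha}{1+\lambda}.
\end{equation}
In particular $0<\beta<\alpha<\frac\pi6$. We often use the identity $\omega+\bar\omega=1$.

\subsection{Connected sets of finite length}

A \emph{continuum} is a compact connected set. We use two standard facts.
\begin{itemize}
\item[(a)] A connected set has the same length as its closure \cite[Lemma~3.4]{Sch}; see also~\cite{Sw}.
\item[(b)] A continuum of finite length is arcwise connected, and up to a set of zero length it is a countable union of rectifiable curves \cite[Section~3.2]{Fal}.
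\end{itemize}
For a Borel subset $E$ of such a continuum put
\[
X(E)=\int_{\mathbb R}\#(E\cap\{x=t\})\,dt,\qquad Y(E)=\int_{\mathbb R}\#(E\cap\{y=t\})\,dt .
\]
By (b) and the area formula \cite[3.2.20]{Fed}, these are the integrals over $E$ of $|\xi|$ and $|\eta|$, where $(\xi,\eta)$ is the unit tangent vector. Hence, in any orthonormal coordinates,
\begin{equation}\label{eq:XY}
\H(E)\ge X(E)\cos\theta+Y(E)\sin\theta\qquad\text{for every }\theta .
\end{equation}

The next lemma is a form of the well-known convex hull property~\cite{GP,CPT}.

\begin{lemma}\label{lm:hull}
If a continuum $K\supset\A$ of finite length is not contained in $\Delta$, then $\Delta$ contains a strictly shorter continuum containing $\A$.
\end{lemma}

\begin{proof}
Choose orthonormal coordinates in which the half-plane $H=\{y\le0\}$ contains $\Delta$ but not $K$, and let $E=K\setminus H$. Since $K$ is connected, $Y(E)>0$. So~\eqref{eq:XY} with a small $\theta>0$ gives $\H(E)>X(E)$. The projection of $E$ to $\partial H$ has length at most $X(E)$, so the nearest point projection onto $H$ strictly shortens $K$. Now apply the nearest point projection onto $\Delta$, which is $1$-Lipschitz. Both maps fix $\A$.
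\end{proof}

\section{Preliminary lemmas}\label{sec:lemmas}

From now on we assume~\eqref{eq:hyp}.

\subsection{The tree on five terminals}

\begin{lemma}\label{lm:tree}
There are points $S_1,S_2,S_3$ with $x_3<x(S_3)<x(S_2)<x(S_1)<x_1$ and $y(S_1)<0$ such that the following seven vectors are non-zero and have the indicated directions:
\begin{equation}\label{eq:edges}
\begin{gathered}
A_1-S_1\uparrow\omega u,\qquad B_1-S_1\uparrow\bar\omega u,\qquad S_1-S_2\uparrow u,\\
S_2-B_2\uparrow\omega u,\qquad S_2-S_3\uparrow\bar\omega u,\qquad A_2-S_3\uparrow\omega u,\qquad S_3-A_3\uparrow u .
\end{gathered}
\end{equation}
The corresponding segments form a full tree $F^+$ of length $(1-\lambda^2)L$ (see Figure~\ref{fig:tree}).
\end{lemma}

\begin{proof}
We have $2i=a\,\omega u-b\,\bar\omega u$ with $a=\frac4{\sqrt3}\sin(\frac\pi6+\beta)$ and $b=\frac4{\sqrt3}\sin(\frac\pi6-\beta)$. Note that $0<b<\frac2{\sqrt3}<a$ and $y(\omega u)>\frac{\sqrt3}2$. Since $\beta<\alpha<\beta+\frac\pi3$, we can write $A_2-A_3=t\,\omega u+t'u$ with $t,t'>0$. Comparing imaginary parts gives $t<\frac2{\sqrt3}h_2<ah_2$. Put
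\begin{gather*}
S_1=A_1-ah_1\,\omega u=B_1-bh_1\,\bar\omega u,\qquad S_3=A_2-t\,\omega u=A_3+t'u,\\
S_2=S_3+bh_2\,\bar\omega u=B_2+(ah_2-t)\,\omega u .
\end{gather*}
Then $y(S_1)<0$, and all the vectors in~\eqref{eq:edges}, except possibly $S_1-S_2$, are as required. By~\eqref{eq:gap},
\begin{equation}\label{eq:order}
x_3<x(S_3)<x(S_2)<x_2+bh_2<x_1-bh_1<x(S_1)<x_1 .
\end{equation}
The points $S_j$ cancel in the following Maxwell-type sum:
\begin{multline*}
\bar\omega(A_1-S_1)+\omega(B_1-S_1)+(S_1-S_2)+\bar\omega(S_2-B_2)+\omega(S_2-S_3)+\bar\omega(A_2-S_3)+(S_3-A_3)\\
=\bar\omega A_1+\omega B_1+\bar\omega(A_2-B_2)-A_3=(x_1+\sqrt3h_1)+(\sqrt3+i)h_2-(x_3+ih_3)=(1-\lambda^2)Lu .
\end{multline*}
Six of the seven summands on the left are positive multiples of $u$. So $S_1-S_2$ is a real multiple of $u$, and a positive one by~\eqref{eq:order}. The identity also shows that the seven lengths add up to $(1-\lambda^2)L$.

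Finally, the segments meet only at common endpoints. Indeed, $\langle\cdot,iu\rangle$ increases strictly along the broken lines $B_1S_1A_1$ and $B_2S_2S_3A_2$, and it is constant on $[S_1S_2]$ and on $[S_3A_3]$. By~\eqref{eq:order} the first broken line lies to the right of the second one and of $[S_3A_3]$.
\end{proof}

\subsection{Cutting a competitor}\label{sec:cuts}

Let $K$ be a continuum of finite length with $\A\subset K\subset\Delta$. It meets every line $\{x=t\}$ with $0\le t\le x_1$. Call an integer $k\ge1$ a \emph{cut} if some such line with $x_{k+1}<t<x_k$ meets $K$ in exactly one point. For each cut fix one such point $P_k$. We also count $0$ and $\infty$ as cuts, with $P_0=A_1$ and $P_\infty=A_\infty$. For cuts $j<k$ let
\[
K_{j,k}=K\cap\{x(P_k)\le x\le x(P_j)\}.
\]
This is a continuum, being the image of $K$ under the continuous map which sends the points to the right of the strip to $P_j$, sends those to the left to $P_k$, and fixes the others.

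Put $r_k=h_{k+1}/(1+\lambda)$, so that $r_{k-1}+r_k=h_k$. To each finite cut $k$ we assign the number
\begin{equation}\label{eq:phi}
\varphi_k=\Big(x(P_k)+\sqrt3\sum_{n>k}h_n\Big)\cos\beta+(-1)^k\big(|y(P_k)|-r_k\big)\sin\beta ,
\end{equation}
and we set $\varphi_\infty=r_\infty=h_\infty=0$. By~\eqref{eq:beta} we have $\varphi_0=L$. The next two lemmas show that $\H(K_{j,k})\ge\varphi_j-\varphi_k$ for consecutive cuts $j<k$.

\begin{lemma}[One rung]\label{lm:one}
Suppose that $k-1$ and $k$ are cuts, and write $P=P_{k-1}$, $Q=P_k$, $A=A_k$, $B=B_k$. Then
\[
\H(K_{k-1,k})\ge\varphi_{k-1}-\varphi_k .
\]
If equality holds, then there are points $U,V$ such that $K_{k-1,k}$ contains $[PU]$, $[VQ]$ and a broken line $\gamma$ equal to $AUVB$ or $BUVA$. Any two of these three sets share at most one point, and the following hold.
\begin{itemize}
\item[(i)] If $k=1$, then $\gamma=AVB$, and $A-V\uparrow\omega q$, $B-V\uparrow\bar\omega q$, $V-Q\uparrow q$ for some $q\in\{u,\bar u\}$.
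\item[(ii)] If $k$ is even and $y(P)<0$, then $\gamma=BUVA$ and
\[
P-U\uparrow u,\qquad U-B\uparrow\omega u,\qquad U-V\uparrow\bar\omega u,\qquad A-V\uparrow\omega u,\qquad V-Q\uparrow u .
\]
\item[(iii)] If $k$ is odd and $y(P)>0$, then $P-U\uparrow u$ and $|y(U)|\le h_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $h=h_k$. By~\eqref{eq:phi},
\begin{equation}\label{eq:diff}
\varphi_{k-1}-\varphi_k=\big(x(P)-x(Q)+\sqrt3h\big)\cos\beta+(-1)^{k-1}\big(|y(P)|+|y(Q)|-h\big)\sin\beta .
\end{equation}
In $K_{k-1,k}$ take an arc $\gamma$ from $A$ to $B$ and an arc $\delta$ from $P$ to $Q$. These arcs meet. For $k=1$ this is because $P=A$. For $k>1$ it follows from the Jordan curve theorem, since the arcs lie in the trapezoid $\Delta\cap\{x(Q)\le x\le x(P)\}$ and the points $P,A,Q,B$ lie on its boundary in this cyclic order.

Let $U$ and $V$ be the first and the last point of $\delta$ on $\gamma$. Reflection in the real axis exchanges $A$ and $B$ and preserves~\eqref{eq:diff}, so we may assume that $\gamma$ visits $A,U,V,B$ in this order. The parts of $\delta$ before $U$ and after $V$ do not overlap each other or $\gamma$. Therefore
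\begin{equation}\label{eq:five}
\H(K_{k-1,k})\ge|P-U|+|A-U|+|U-V|+|V-B|+|V-Q| .
\end{equation}
For signs $\sigma,\tau\in\{-1,1\}$ consider the unit vectors
\[
p=u^\sigma,\qquad q=u^\tau,\qquad m=\omega u^{\min(\sigma,\tau)} .
\]
The angle between $m$ and either of $p,q$ is $\frac\pi3$ or $\frac\pi3-2\beta$. Hence $|m-p|\le1$ and $|m-q|\le1$, and the right-hand side of~\eqref{eq:five} is at least
\begin{align}
&\langle P-U,p\rangle+\langle A-U,m-p\rangle+\langle U-V,m\rangle+\langle V-B,m-q\rangle+\langle V-Q,q\rangle\label{eq:test}\\
&\qquad=\langle P-A,p\rangle+\langle A-B,m\rangle+\langle B-Q,q\rangle\notag\\
&\qquad=\big(x(P)-x(Q)+\sqrt3h\big)\cos\beta+\big(\sigma y(P)-\tau y(Q)-\max(\sigma,\tau)\,h\big)\sin\beta .\notag
\end{align}
Here we used $\langle A-B,m\rangle=\sqrt3h\cos\beta+\min(\sigma,\tau)\,h\sin\beta$.

If $k$ is odd, choose the signs so that $\sigma y(P)=|y(P)|$ and $\tau y(Q)=-|y(Q)|$. The coefficient of $\sin\beta$ is then at least $|y(P)|+|y(Q)|-h$. If $k$ is even, choose $\sigma=\tau=-1$. The coefficient is then
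\begin{equation}\label{eq:even}
h-y(P)+y(Q)\ge h-|y(P)|-|y(Q)| .
\end{equation}
In both cases we obtain the lower bound~\eqref{eq:diff}.

Now suppose that equality holds. Then the five arcs used in~\eqref{eq:five} are segments, and $v\uparrow w$ for each of the five terms $\langle v,w\rangle$ in~\eqref{eq:test}.

(i) Here $U=A$, so no reflection is needed, and $\sigma=1$. Thus $m=\omega q$ and $m-q=-\bar\omega q$.

(ii) Equality in~\eqref{eq:even} requires $y(P)\ge0$, so the reflection was made. The five test vectors are $\bar u$, $-\bar\omega\bar u$, $\omega\bar u$, $-\bar\omega\bar u$, $\bar u$. Reflecting back gives the stated directions.

(iii) Since $\sigma$ is the sign of $y(P)$, we get $P-U\uparrow u$ whether or not the reflection was made. Moreover $y(m)\ge\sin(\frac\pi3-\beta)>\sin\beta$, so $m-p$, $m$ and $m-q$ all point upwards. Thus $y$ is monotone along $\gamma$, and $|y(U)|\le h$.
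\end{proof}

\begin{lemma}[Several rungs]\label{lm:many}
If $j$ and $k$ are consecutive cuts and $j+2\le k\le\infty$, then $\H(K_{j,k})>\varphi_j-\varphi_k$.
\end{lemma}

\begin{proof}
Write $E=K_{j,k}$, $P=P_j$, $Q=P_k$. Every vertical line between $Q$ and $P$ meets $E$. If $j<n<k$, then $n$ is not a cut, so the lines with $x_{n+1}<x<x_n$ meet $E$ at least twice. By~\eqref{eq:gap},
\[
X(E)\ge x(P)-x(Q)+\sum_{j<n<k}(x_n-x_{n+1})\ge x(P)-x(Q)+\sqrt3\sum_{j<n\le k}h_n .
\]
The set $E$ is connected and contains $P$, $A_{j+1}$ and $B_{j+1}$. Also $0\le r_j\le h_{j+1}$, while $|y(Q)|$ and $r_k$ both lie in $[0,h_k]$, and $h_k<h_{j+1}$. Hence
\[
Y(E)\ge\max\big(|y(P)|,h_{j+1}\big)+h_{j+1}>\big||y(P)|-r_j\big|+\big||y(Q)|-r_k\big| .
\]
Apply~\eqref{eq:XY} with $\theta=\beta$ and compare with~\eqref{eq:phi}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Call a set of the form on the right-hand side of~\eqref{eq:chain} a \emph{chain}. By Lemma~\ref{lm:tree}, the tree $\lambda^{2n}F_n$ lies in the strip $x_{2n+3}\le x\le x_{2n+1}$. It meets the boundary of this strip exactly in $A_{2n+1}$, $B_{2n+1}$ and one of $A_{2n+3}$, $B_{2n+3}$. So consecutive trees share one terminal, and the other pairs of trees are disjoint. Therefore a chain is a continuum containing $\A$, and each of its points outside $\A$ separates two terminals. Its length is $\sum_{n\ge0}\lambda^{2n}(1-\lambda^2)L=L$.

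\paragraph{The lower bound.}
Let $K$ be as in Section~\ref{sec:cuts}. The pieces $K_{j,k}$ between consecutive cuts overlap only in the points $P_k$. If there are infinitely many cuts, then $\varphi_k\to0$ along them, because $P_k\to0$. So in all cases Lemmas~\ref{lm:one} and~\ref{lm:many} give
\begin{equation}\label{eq:sum}
\H(K)\ge\sum\H(K_{j,k})\ge\sum(\varphi_j-\varphi_k)=\varphi_0=L ,
\end{equation}
where the sums run over the pairs of consecutive cuts. By Lemma~\ref{lm:hull} and fact~(a), every connected set containing $\A$ has length at least $L$. Since $\A$ is countable, the minimum in the Steiner problem is $L$, and every $\St$ satisfying~\eqref{eq:chain} is a solution.

\paragraph{The case of equality.}
Let $K\supset\A$ be a continuum of length $L$. By Lemma~\ref{lm:hull} and the lower bound, $K\subset\Delta$. Equality holds in~\eqref{eq:sum}, so by Lemma~\ref{lm:many} every $k$ is a cut, and equality holds in Lemma~\ref{lm:one} for every $k$. We apply its three items in turn, and compare the directions with~\eqref{eq:edges}.
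\begin{itemize}
\item $k=1$. After reflecting $K$ if necessary, we have $q=u$ in~(i). Then $V=S_1$, because two non-parallel lines meet only once. Also $S_1-P_1\uparrow u$, so $y(P_1)\le y(S_1)<0$.
\item $k=2$. Now~(ii) applies. In the same way it gives first $U=S_2$ and then $V=S_3$. Since $S_3-P_2\uparrow u$ and $x(P_2)>x_3$, the point $P_2$ lies on $[S_3A_3]$ and $y(P_2)>h_3$.
\item $k=3$. Now~(iii) applies. The point $U$ lies on the ray from $P_2$ through $A_3$, and $y(U)\le h_3$. Hence $A_3\in[P_2U]$.
\end{itemize}
We have found all the edges of $F^+$ inside $K_{0,2}\cup[P_2U]$, where $U$, $V$ and $\gamma$ now refer to $k=3$. The set
\[
K'=\gamma\cup[VP_3]\cup K_{3,\infty}\subset K
\]
is a continuum containing $\lambda^2\A$, and it meets $K_{0,2}\cup[P_2U]$ in a finite set. Thus $\H(K')\le L-\H(F^+)=\lambda^2L$. By the lower bound, $\lambda^{-2}K'$ is again a continuum of length $L$ containing $\A$.

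Repeating the argument, we find a chain $M\subset K$. If $K$ had a point outside the compact set $M$, then by connectedness it would have positive length in a small disc disjoint from $M$. This is impossible since $\H(K)=\H(M)$, so $K=M$.

Finally, let $\St$ be any solution. By~(a), the closure of $\St\cup\A$ is a continuum of length $L$, hence a chain $M$. Each point of $M\setminus\A$ separates two terminals in $M$, so it belongs to the connected set $\St\cup\A$. Therefore $\St\cup\A=M$.\qed

\section{Open questions}\label{sec:open}

\paragraph{The range of parameters.}
Condition~\eqref{eq:hyp} was used only in~\eqref{eq:order} and in Lemma~\ref{lm:many}, and there is room to spare in both places. For exactly which $\alpha$ and $\lambda$ are the chains the only solutions?

\paragraph{Other ladders.}
The computation in Lemma~\ref{lm:one} does not use self-similarity. For which other symmetric ladders in convex position does a telescoping bound like~\eqref{eq:sum} give the exact length?

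\end{document}
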